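\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of stability for point source inverse backscattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of Bl{\aa}sten's stability
  theorem for point source inverse backscattering under angular
  control. No Goursat problem has to be solved. The argument also
  improves the theorem: logarithmic stability becomes H\"older
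  stability, radial differences are recovered with Lipschitz stability,
  and the potentials need two derivatives instead of seven.
\end{abstract}

\medskip
{\flushleft MSC classes: 35R30, 35L05, 35A08, 44A12

}

\section{Introduction}
Let $B$ be the open unit ball of $\R^3$ and $q$ a complex potential with
compact support in $B$. An impulse emitted at $a\in\partial B$ produces
the wave $U^a$ given by
\begin{alignat}{2}
  (\Box-q)U^a(x,t) &= \delta(x-a,t), &\qquad& (x,t)\in\R^3\times\R,
  \label{EQ1}\\
  U^a(x,t) &= 0, &\qquad& t<0, \label{EQ2}
\end{alignat}
where $\Box=\partial_t^2-\Delta$. One wishes to recover $q$ from the
echoes $U^a(a,t)$, $a\in\partial B$, $0<t<2$.

Rakesh and Uhlmann showed that these data distinguish two smooth
potentials whose difference is \emph{angularly controlled} \cite{RU2},
after proving the analogous result for plane waves \cite{RU1}.
Bl{\aa}sten made their method quantitative and obtained logarithmic
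stability \cite[Theorem~1.1]{Bl}. Much of his paper is spent on the
bounds for $U^a$ that this requires, which he derives from a
well-posedness theory for the Goursat problem on the light cone. Recent
work on point sources takes the same route \cite{BV}, and we know of no
other proof of the stability theorem. Our purpose is to give a simpler
one.

\begin{theorem}\label{inverseThm}
  Let $M>0$ and $S\geq0$. Put $\alpha=0$ if $S=0$ and
  $\alpha=1+32\pi S^2$ otherwise. Let $q_1,q_2\in C^2_c(B)$ satisfy
  $\norm{q_j}_{C^2}\leq M$, and assume that $Q=q_1-q_2$ obeys
  \begin{equation}\label{control}
    \sum_{i<j}\int_{\abs{x}=r}\abs{\Omega_{ij}Q}^2\,d\sigma
    \leq S^2\int_{\abs{x}=r}\abs{Q}^2\,d\sigma, \qquad 0<r<1,
  \end{equation}
  where $\Omega_{ij}=x_i\partial_j-x_j\partial_i$. Let $U_1^a,U_2^a$ be
  the corresponding solutions of \eqref{EQ1}--\eqref{EQ2}, and define
  $\Lambda\geq0$ by
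  \[
  \Lambda^2=\sup_{0<\tau<1}\int_{\abs{a}=1}
  \big|\partial_\tau\big(\tau(U_1^a-U_2^a)(a,2\tau)\big)\big|^2\,d\sigma(a).
  \]
  Then, with a constant $C$ depending only on $M$,
  \begin{align}
    \norm{Q}_{L^2(\{\abs{x}=r\})}&\leq Cr^{-\alpha}\Lambda
    \qquad\text{for all }r>0, \label{sphereEst}\\
    \norm{Q}_{L^2(B)}&\leq C\Lambda^{1/(1+\alpha)}. \label{ballEst}
  \end{align}
  In particular, there are $\mathfrak C,\mathfrak D$ depending only on
  $M$ and $S$ such that
  \begin{equation}\label{logEst}
    \begin{aligned}
    \norm{Q}_{L^2(\{\abs{x}=r\})}&\leq e^{\mathfrak C/r^4}\Lambda
    \qquad\text{for all }r>0,\\
    \norm{Q}_{L^2(B)}&\leq
    \begin{cases}
      \mathfrak D\,\big(\ln(1/\Lambda)\big)^{-1/4}, &\Lambda<e^{-1},\\
      \mathfrak D\,\Lambda, &\Lambda\geq e^{-1}.
    \end{cases}
    \end{aligned}
  \end{equation}
  If $Q$ is radial, then \eqref{sphereEst} and \eqref{ballEst} hold with
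  $\alpha=0$.
\end{theorem}

This contains all of \cite[Theorem~1.1]{Bl}. That theorem assumes a $C^7$
bound and a fixed distance $h$ between the supports and $\partial B$. It
asserts \eqref{logEst}, and for radial $Q$ it asserts estimates of the
form \eqref{sphereEst}--\eqref{ballEst} with an unspecified exponent.
Remark~\ref{signRemark} comments on the sign of that exponent.

The proof is in Section~\ref{inverseSect}, and its outline is that of
\cite{RU2}. A reciprocity identity shows that the data are the spherical
means of $Q$ up to a lower order term. Differentiating these means gives
$Q$ up to angular derivatives. A Volterra inequality then closes the
argument. Rakesh and Uhlmann trace the first idea to Santosa and Symes
and to Stefanov, and the second to \cite{LRS}. Our formulas
\eqref{identity} and \eqref{derivative} are forms of their
Propositions~2.2 and~2.1. They are quoted in \cite{Bl}; here both are
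proved.

What changes is how the formulas are estimated. In \cite{RU2,Bl} they are
squared and then integrated over $a$. In \cite{Bl} this takes a weighted
Cauchy--Schwarz inequality, changes of variables in double integrals, an
iterated Gr\"onwall inequality and an optimisation near the origin. We
instead cut each sphere into circles and use the fact that averaging over
circles does not increase $L^2$ norms. The triangle inequality then gives
a Volterra inequality with singular kernel $2S/\sqrt{\rho^2-r^2}$. This
kernel is homogeneous of degree $-1$, so the weight $r^\alpha$ absorbs
it. The same slicing, applied to one spherical harmonic at a time, is
familiar in integral geometry; see for example \cite{AGKR}.

\medskip
The larger saving is in the direct problem. The stability proof uses the
regular part of $U^a$ and its time derivative, but no space derivative.
Hence the following is enough.

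\begin{theorem}\label{directThm}
  Let $n\geq2$, $q\in C^n_c(B)$, $\norm{q}_{C^2}\leq M$ and
  $a\in\partial B$. Exactly one distribution of order at most $n$ solves
  \eqref{EQ1}--\eqref{EQ2}. It has the form
  \begin{equation}\label{form}
    U^a(x,t)=\frac{\delta(t-\abs{x-a})}{4\pi\abs{x-a}}
    +H(t-\abs{x-a})\,v^a(x,t),
  \end{equation}
  where $v^a$ is continuous, $\partial_tv^a$ is continuous on
  $t>\abs{x-a}$, and
  \begin{equation}\label{vBound}
    \abs{v^a}+\abs{\partial_tv^a}\leq C_{T,M}
    \qquad\text{for }\abs{x-a}<t\leq T.
  \end{equation}
  The functions $U^a(a,t)$ and $\partial_tU^a(a,t)$ are continuous on
  $\partial B\times(0,T]$. In the uniform norm they are locally Lipschitz
  functions of $q$ with respect to $\norm{\cdot}_{C^2}$.
\end{theorem}

We prove this in Section~\ref{directSect} by removing the jump across the
light cone and solving directly for $\partial_tv^a$, with one Neumann
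series in the uniform norm. This replaces the higher order progressive
wave expansion, the energy estimate and the passage from the Goursat
problem to the point source problem in \cite{Bl}. We neither use nor
reprove the Goursat theorem of that paper or its bounds on
$\nabla_xv^a$. The ingredients are classical: see
\cite{Friedlander,Romanov} for the formula for the jump and for
successive approximations with integrals over ellipsoids. Similar uniform
bounds, with paraboloids, are used for plane waves and small potentials
in \cite{RU1}. Uniqueness is proved by duality, as in \cite{Bl}.

\begin{definition}
  The norm $\norm{\cdot}_{C^n}$ is the sum of the uniform norms of the
  derivatives of order at most $n$, and $H$ is the indicator function of
  $(0,\infty)$. We abbreviate
  $\norm{F}_\rho=\norm{F}_{L^2(\{\abs{x}=\rho\})}$. A norm without a
  subscript is the $L^2(\partial B)$ norm in the variable $a$. Finally
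  $\Omega Q=x\times\nabla Q$, so that
  $\abs{\Omega Q}^2=\sum_{i<j}\abs{\Omega_{ij}Q}^2$.
\end{definition}

\section{Well-posedness of the point source problem}\label{directSect}
We take one standard fact about the wave equation for granted
\cite[Section~6.2]{Hormander}. The measure
$G(x,t)=\delta(t-\abs{x})/(4\pi\abs{x})$ satisfies $\Box G=\delta$, and
hence convolution with $G$,
\[
KF(x,t)=\int_{\R^3}\frac{F(x-y,t-\abs{y})}{4\pi\abs{y}}\,dy,
\]
is the inverse of $\Box$ on distributions that vanish for $t<0$.

\begin{definition}
  Let $X$ be the space of functions on $\R^3\times\R$ that vanish for
  $t\leq\abs{x}$, are continuous for $t>\abs{x}$, and are bounded on
  $t\leq T$ for every $T$.
\end{definition}

For $F\in X$ and $t\geq0$, polar coordinates give
\begin{equation}\label{Kbound}
  \sup_x\abs{KF(x,t)}\leq\int_0^t\ell\,\sup_x\abs{F(x,t-\ell)}\,d\ell.
\end{equation}
Moreover $KF\in X$. It vanishes for $t\leq\abs{x}$ by the triangle
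inequality. For $t>\abs{x}$ it is continuous by dominated convergence,
because $(x-y,t-\abs{y})$ lies on the light cone only for $y$ in the
ellipsoid $\abs{y}+\abs{x-y}=t$, a null set.

\begin{lemma}\label{series}
  Let $p$ and $q$ be bounded continuous functions on $\R^3$. There is
  $W\in X$ with $(\Box-q)W=pG$ and
  \[
  \abs{W(x,t)}\leq\frac{\norm{p}_\infty}{8\pi}
  \cosh\big(t\norm{q}_\infty^{1/2}\big).
  \]
  On $t\leq T$ the map $(p,q)\mapsto W$ is Lipschitz on bounded sets for
  the uniform norms.
\end{lemma}
\begin{proof}
  By a change of variables (Lemma~\ref{ellipsoid}), $K(pG)$ belongs to
  $X$ and is bounded by $\norm{p}_\infty/(8\pi)$. Put $W_0=K(pG)$ and
  $W_{m+1}=K(qW_m)$. Then $W_m\in X$, and by \eqref{Kbound} and induction
  \[
  \abs{W_m(x,t)}\leq\frac{\norm{p}_\infty\norm{q}_\infty^m}{8\pi}\,
  \frac{t^{2m}}{(2m)!}.
  \]
  So $W=\sum_mW_m$ lies in $X$, obeys the stated bound and satisfies
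  $W=K(pG+qW)$. For the last claim, change the $m+1$ factors
  $q,\dots,q,p$ in $W_m$ one at a time, apply the same estimate, and sum
  over $m$.
\end{proof}

\begin{lemma}\label{unique}
  Let $q\in C^n_c(\R^3)$. A distribution $U$ of order at most $n$ that
  vanishes for $t<0$ and satisfies $\Box U=qU$ is zero.
\end{lemma}
\begin{proof}
  Any test function $\varphi$ is supported in some backward cone
  $\Gamma=\{\abs{x}\leq T-t\}$ with $T>0$, and $\Gamma\cap\supp U$ is
  compact. Let $K'$ be $K$ with time reversed. It commutes with
  derivatives and preserves the class of $C^n$ functions $\psi$ supported
  in $\Gamma$. For these $\psi$ we have
  $\langle U,\psi\rangle=\langle U,qK'\psi\rangle$. This follows from
  $\psi=\Box K'\psi$ when $\psi$ is smooth, and by mollification in
  general. Hence $\langle U,\varphi\rangle=\langle U,(qK')^m\varphi\rangle$
  for every $m$. The product rule and the time-reversed form of
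  \eqref{Kbound} give
  \[
  \norm{(qK')^m\varphi}_{C^n(\{t\geq-1\})}\leq
  \big(C_n\norm{q}_{C^n}\big)^m\frac{(T+1)^{2m}}{(2m)!}\norm{\varphi}_{C^n}.
  \]
  This tends to zero, so $\langle U,\varphi\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{directThm}]
  Lemma~\ref{unique} gives uniqueness. For existence, translate $a$ to
  the origin, so that $\supp q\subset\{0<\abs{x}<2\}$. Put
  \[
  g(x)=\frac1{8\pi}\int_0^1q(\lambda x)\,d\lambda,\qquad
  p(x)=4\pi\abs{x}\,(\Delta+q)g(x).
  \]
  Then $g$ is $C^2$, vanishes near $0$, and satisfies
  $g+x\cdot\nabla g=q/(8\pi)$. The function $p$ is continuous, and
  $\abs{p}\leq M+M^2$ because only $\lambda\leq2/\abs{x}$ contributes to
  the integral. Writing $H$ for $H(t-\abs{x})$, we have
  \[
  \Box(gH)=\frac{2(g+x\cdot\nabla g)}{\abs{x}}\,\delta(t-\abs{x})-H\Delta g
  =qG-H\Delta g,
  \]
  and therefore
  \[
  (\Box-q)(G+gH)=\delta-H\,(\Delta+q)g=\delta-\int_{-\infty}^tpG\,dt'.
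  \]
  Let $W$ be given by Lemma~\ref{series}. Integration in time commutes
  with $\Box-q$, so $G+gH+\int_{-\infty}^tW\,dt'$ solves
  \eqref{EQ1}--\eqref{EQ2}. This is \eqref{form} with
  \[
  v(x,t)=g(x)+\int_{-\infty}^tW(x,t')\,dt'.
  \]
  The function $v$ is continuous and $\partial_tv=W$ on $t>\abs{x}$,
  which gives \eqref{vBound}. In the uniform norm $g$ and $p$, and hence
  $W$ and $v$ on $t\leq T$, are locally Lipschitz functions of $q\in C^2$.
  Continuity in $a$ follows, since the translate $q(a+\cdot)\in C^2$
  depends continuously on $a$.
\end{proof}

\section{Stability of the backscattering problem}\label{inverseSect}
For $F\in C_c(B)$, $a\in\partial B$ and $0<\tau<1$ put
\[
RF(a,\tau)=\frac1{2\pi\tau}\int_{\abs{x-a}=\tau}F\,d\sigma.
\]
We compare the data with $\partial_\tau RQ$, and then $\partial_\tau RQ$
with $Q$.

\begin{proposition}\label{dataProp}
  Let $q_1,q_2\in C^2_c(B)$ with $\norm{q_j}_{C^2}\leq M$. Put
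  $Q=q_1-q_2$ and $D(a,\tau)=16\pi\tau\,(U_1^a-U_2^a)(a,2\tau)$. Then for
  $a\in\partial B$ and $0<\tau<1$,
  \[
  \abs{\partial_\tau D(a,\tau)-\partial_\tau RQ(a,\tau)}\leq
  C_M\Big(R\abs{Q}(a,\tau)+\int_0^\tau R\abs{Q}(a,s)\,ds\Big).
  \]
\end{proposition}
\begin{proof}
  Fix $a$, drop it from the notation, and write \eqref{form} as
  $U_j(x)=G(x-a)+V_j(x)$. For $x\neq a$ we view each term as a measure in
  $t\geq0$, and $\star$ denotes convolution in $t$. Since
  $\Box V_j=q_jU_j$, we have $V_j=K(q_jU_j)$. Both sides are translates
  of elements of $X$, so they agree at every point. By
  Lemma~\ref{ellipsoid} this means that
  \[
  V_j(x)=\int q_j(y)\,G(x-y)\star U_j(y)\,dy
  \qquad\text{for every }x\in\R^3.
  \]
  Use this formula for $V_1(a)$ and for $V_2(x)$. As $G$ is even in $x$,
  we get
  \begin{align*}
  \int q_1(x)\,U_1(x)\star U_2(x)\,dx&=V_1(a)+J,\\
  J&=\iint q_1(x)q_2(y)\,U_1(x)\star G(x-y)\star U_2(y)\,dx\,dy.
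  \end{align*}
  Fubini's theorem applies, because the integrand of $J$ has compact
  support in $(x,y)$ and total variation $O(1/\abs{x-y})$ on bounded time
  intervals. Exchanging the indices $1$ and $2$ leaves $J$ unchanged. By
  subtraction,
  \begin{equation}\label{reciprocity}
    V_1(a)-V_2(a)=\int Q(x)\,U_1(x)\star U_2(x)\,dx.
  \end{equation}

  With $s=\abs{x-a}$, formula \eqref{form} gives
  \begin{gather*}
    U_1(x)\star U_2(x)=\frac{\delta(t-2s)}{16\pi^2s^2}
    +H(t-2s)\frac{k(x,t)}{s},\\
    k(x,t)=\frac{(v_1+v_2)(x,t-s)}{4\pi}
    +s\int_s^{t-s}v_1(x,t-t')\,v_2(x,t')\,dt'.
  \end{gather*}
  By Theorem~\ref{directThm}, $k$ is continuous on $t\geq2s$,
  $\partial_tk$ is continuous on $t>2s$, and both are bounded in terms of
  $M$ for $2s<t\leq2$. Thus both sides of \eqref{reciprocity} have
  continuous densities on $t>0$. Equating them at $t=2\tau$ gives
  \begin{equation}\label{identity}
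    D(a,\tau)=RQ(a,\tau)
    +32\pi^2\tau\int_0^\tau R\big[Q\,k(\cdot,2\tau)\big](a,s)\,ds.
  \end{equation}
  Differentiate in $\tau$ and use the bounds on $k$ and $\partial_tk$.
\end{proof}

\begin{proposition}\label{meanProp}
  Let $Q\in C^1_c(B)$, $0<\tau<1$ and $r=1-\tau$. Then
  \begin{align}
    \big\|R\abs{Q}(\cdot,\tau)\big\|&\leq\int_r^1\norm{Q}_\rho\,d\rho,
    \label{mean0}\\
    \big|\,\norm{\partial_\tau RQ(\cdot,\tau)}-\norm{Q}_r\big|&\leq
    2\int_r^1\frac{\norm{\Omega Q}_\rho}{\sqrt{\rho^2-r^2}}\,d\rho.
    \label{mean1}
  \end{align}
\end{proposition}
\begin{proof}
  Use spherical coordinates $(\rho,\phi,\theta)$ about the origin, with
  $\phi$ the angle between $x$ and $a$. For continuous $F$ let
  \[
  A_{\rho,\phi}F(a)=\frac{\rho}{2\pi}\int_0^{2\pi}F(\rho,\phi,\theta)\,d\theta,
  \]
  which is $\rho$ times the mean of $F$ over a circle. Averaging these
  circular means over $a\in\partial B$ defines a rotation invariant
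  probability measure on $\abs{x}=\rho$, which must be
  $d\sigma/(4\pi\rho^2)$. So Jensen's inequality gives
  \begin{equation}\label{contraction}
    \norm{A_{\rho,\phi}F}\leq\norm{F}_\rho.
  \end{equation}
  Equality holds for $\phi=0$, since $A_{\rho,0}F(a)=\rho F(\rho a)$.

  On the sphere $\abs{x-a}=\tau$ the height $z=x\cdot a$ is
  \begin{equation}\label{cosine}
    z=\rho\cos\phi=\tfrac12(1+\rho^2-\tau^2),
  \end{equation}
  and the area element is $\tau\,dz\,d\theta=\tau\rho\,d\rho\,d\theta$.
  Hence, with $\phi=\phi(\rho,\tau)$ defined by \eqref{cosine},
  \begin{equation}\label{slicing}
    RF(\cdot,\tau)=\int_{1-\tau}^1A_{\rho,\phi(\rho,\tau)}F\,d\rho,
    \qquad F\in C_c(B).
  \end{equation}
  Minkowski's inequality and \eqref{contraction} now give \eqref{mean0}.

  For $r<\rho\leq1$, equation \eqref{cosine} yields
  \[
  (2\rho\sin\phi)^2=(\rho^2-r^2)\big((1+\tau)^2-\rho^2\big)
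  \geq(\rho^2-r^2)\tau^2.
  \]
  Also $\partial_\phi x=e\times x$ for a unit vector $e$, so
  $\partial_\phi Q=e\cdot\Omega Q$. Therefore
  \begin{equation}\label{twoBounds}
    0<\partial_\tau\phi=\frac{\tau}{\rho\sin\phi}
    \leq\frac2{\sqrt{\rho^2-r^2}},\qquad
    \abs{\partial_\phi A_{\rho,\phi}Q}\leq A_{\rho,\phi}\abs{\Omega Q}.
  \end{equation}
  Since $\phi=0$ at $\rho=1-\tau$, differentiating \eqref{slicing} gives
  \begin{equation}\label{derivative}
    \partial_\tau RQ(\cdot,\tau)=A_{r,0}Q
    +\int_r^1\partial_\tau\phi\;\partial_\phi A_{\rho,\phi}Q\,d\rho.
  \end{equation}
  The singularity at $\rho=r$ does no harm: by \eqref{twoBounds} the
  right-hand side is continuous in $\tau$, and by Fubini's theorem its
  integral from $0$ to $\tau$ is \eqref{slicing} with $F=Q$. Now
  \eqref{mean1} follows from Minkowski's inequality, \eqref{twoBounds}
  and \eqref{contraction}.
\end{proof}

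\begin{proof}[Proof of Theorem~\ref{inverseThm}]
  Put $f(r)=\norm{Q}_r$. Then $f(r)\leq4\sqrt\pi Mr$, and $f(r)=0$ for
  $r\geq1$, so we only consider $0<r<1$. Condition \eqref{control} says
  that $\norm{\Omega Q}_\rho\leq Sf(\rho)$. Take norms in
  Proposition~\ref{dataProp} and apply Proposition~\ref{meanProp}. With
  $L=2C_M$ we obtain
  \begin{equation}\label{volterra}
    \big|\,\norm{\partial_\tau D(\cdot,1-r)}-f(r)\big|\leq
    \int_r^1\Big(L+\frac{2S}{\sqrt{\rho^2-r^2}}\Big)f(\rho)\,d\rho.
  \end{equation}
  Since $\norm{\partial_\tau D}\leq16\pi\Lambda$, Lemma~\ref{weight}
  gives $f(r)\leq C_0r^{-\alpha}\Lambda$ with $C_0=32\pi e^{4L}$. This is
  \eqref{sphereEst}. The two bounds on $f$ together give
  \[
  f(r)^{1+\alpha}\leq C_0r^{-\alpha}\Lambda\,(4\sqrt\pi Mr)^\alpha
  \leq C^{1+\alpha}\Lambda,\qquad C=\max(C_0,4\sqrt\pi M).
  \]
  As $\norm{Q}_{L^2(B)}^2=\int_0^1f(r)^2\,dr$, this proves
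  \eqref{ballEst}.

  To deduce \eqref{logEst}, note that
  $Cr^{-\alpha}\leq e^{(C+\alpha)/r^4}$ for $r<1$. If $\Lambda<e^{-1}$,
  then
  \[
  \Lambda^{1/(1+\alpha)}\leq\frac{1+\alpha}{\ln(1/\Lambda)}
  \leq\frac{1+\alpha}{(\ln(1/\Lambda))^{1/4}},
  \]
  and otherwise $\Lambda^{1/(1+\alpha)}\leq e\Lambda$. Finally, a radial
  $Q$ satisfies \eqref{control} with $S=0$.
\end{proof}

\begin{remark}\label{signRemark}
  In the arXiv text of \cite{Bl} the radial estimate is printed with the
  factor $r^\alpha$, while the proof there produces $r^{-\alpha}$. Our
  value $\alpha=0$ establishes both versions. A bound
  $f(r)\leq Cr^\beta\Lambda$ with $\beta>0$ is impossible. Indeed, for
  $S=0$ inequality \eqref{volterra} gives
  $16\pi\Lambda\leq(1+L)\sup f$, so such a bound fails for any nonzero
  radial $Q$ supported close enough to the origin.
\end{remark}

\section{Technical lemmas}
Two calculus facts were used above. Their proofs do not depend on the
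preceding results.

\begin{lemma}\label{ellipsoid}
  Let $p$ be bounded and continuous on $\R^3$. There is $P\in X$ with
  $\abs{P}\leq\norm{p}_\infty/(8\pi)$ such that, for every $x\in\R^3$ and
  $\chi\in C_c(\R)$,
  \begin{equation}\label{density}
    \int_{\R^3}\frac{p(y)\,\chi(\abs{y}+\abs{x-y})}
    {16\pi^2\abs{y}\abs{x-y}}\,dy=\int_\R P(x,t)\chi(t)\,dt.
  \end{equation}
  In particular $K(pG)=P$.
\end{lemma}
\begin{proof}
  Write $y=\ell\omega$ with $\ell>0$ and $\abs{\omega}=1$. Along any such
  ray that misses $x$, the variable $t=\ell+\abs{x-\ell\omega}$ increases
  from $\abs{x}$ to $\infty$, and
  \[
  \frac{dt}{d\ell}=\frac{t-x\cdot\omega}{\abs{x-y}},\qquad
  \ell=\frac{t^2-\abs{x}^2}{2(t-x\cdot\omega)}.
  \]
  Changing variables from $\ell$ to $t$ gives \eqref{density} with $P=0$
  for $t\leq\abs{x}$ and
  \[
  P(x,t)=\frac1{32\pi^2}\int_{\abs{\omega}=1}p(\ell\omega)\,
  \frac{t^2-\abs{x}^2}{(t-x\cdot\omega)^2}\,d\sigma(\omega),
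  \qquad t>\abs{x}.
  \]
  This is continuous on $t>\abs{x}$. The bound holds because the positive
  weight has integral
  $2\pi\int_{-1}^1(t^2-\abs{x}^2)(t-\abs{x}c)^{-2}\,dc=4\pi$. For a test
  function $\varphi$, take $\chi=\varphi(x,\cdot)$ and integrate
  \eqref{density} in $x$ to get
  $\langle G*(pG),\varphi\rangle=\langle P,\varphi\rangle$.
\end{proof}

The second lemma uses a weighted supremum norm, a device that goes back
to Bielecki \cite{Bielecki}.

\begin{lemma}\label{weight}
  Let $b,L,S\geq0$ and let $\alpha$ be as in Theorem~\ref{inverseThm}. If
  $f\geq0$ is bounded and measurable on $(0,1)$ and
  \[
  f(r)\leq b+\int_r^1\Big(L+\frac{2S}{\sqrt{\rho^2-r^2}}\Big)f(\rho)\,d\rho,
  \qquad0<r<1,
  \]
  then $f(r)\leq2e^{4L}b\,r^{-\alpha}$.
\end{lemma}
\begin{proof}
  The number $N=\sup_rr^\alpha e^{4Lr}f(r)$ is finite, and
  \[
  r^\alpha e^{4Lr}f(r)\leq e^{4L}b+N\int_r^1Le^{-4L(\rho-r)}\,d\rho
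  +2SN\int_r^1\frac{(r/\rho)^\alpha}{\sqrt{\rho^2-r^2}}\,d\rho.
  \]
  The second term on the right is at most $N/4$. The third vanishes if
  $S=0$. If $S>0$, substitute $\rho=r/\cos\theta$ and use
  $\cos\theta\leq e^{-\theta^2/2}$ to bound it by
  \[
  2SN\int_0^{\pi/2}(\cos\theta)^{\alpha-1}\,d\theta
  \leq2SN\int_0^\infty e^{-16\pi S^2\theta^2}\,d\theta=\frac N4.
  \]
  Hence $N\leq e^{4L}b+N/2$.
\end{proof}

\end{document}
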